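\documentclass{ws-procs9x6}
\usepackage{amsmath}

\begin{document}

\title{High-t Vector Meson Photo- and Electroproduction:\\
Why Two-Gluon Exchange Has No Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\abstracts{The two-gluon exchange amplitude of exclusive vector meson
production is proven to have no node, at any momentum transfer $t$ and any
photon virtuality, for whole classes of gluon propagators and wave functions.
Parameter free bounds on electroproduction and the exact high $t$ limit of the
amplitude are also obtained.}

\section{Introduction}

When a photon turns into a $\phi$ or a $J/\psi$ meson and leaves the proton
intact, the two hadrons have no valence quark in common, and the simplest way
for them to interact is to exchange two gluons. At low momentum transfer both
gluons mostly strike the same quark of the proton. At high momentum transfer
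they can share the recoil between two quarks, and the reaction becomes sensitive
to the way these quarks are correlated.

The central result of Ref.~\cite{laget} in this sector is that the sharing
changes the shape of the cross section. The graphs with a single struck quark
produce a node, which the data~\cite{clas} do not show, and the graphs with two
struck quarks remove it. This was found by integrating the gluon loop
numerically, with a lattice gluon propagator and a Gaussian light-front wave
function~\cite{cano}, for $-t$ up to about 6~GeV$^2$.

The model has since been confronted with more data, including
electroproduction~\cite{review}. The same graphs have been recast as color charge
correlators and evaluated in the $J/\psi$ channel, with the longitudinal motion
of the charmed quarks included, first with model wave functions~\cite{dum} and
recently with eigenfunctions of a light-front Hamiltonian~\cite{blfq}. Each of
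these calculations concerns given inputs and a finite range of $t$. To my
knowledge, none tells whether the node has disappeared or has merely moved, nor
which input is responsible.

In this note I settle both questions. The amplitude keeps the same sign at all
$t$ and all virtualities $Q^2$, for every gluon propagator which obeys a weak
monotonicity condition, provided that the quarks tend to share the longitudinal
momentum evenly. If this last condition is dropped the node can survive, even
though all the graphs are included. The proof also bounds the $Q^2$ dependence of
the cross section. Finally, I compute the high $t$ limit, which turns out to
measure the gluon propagator at the single virtuality $-t/4$.

The framework is that of the works just quoted: the high energy (eikonal) limit,
two exchanged gluons and valence quarks. I do not address quark exchange or
Compton scattering.

\section{Gluon exchange}

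The gluons carry the transverse momenta $k_{1,2}=\Delta/2\pm l$, with
$t=-\Delta^2$. Up to a factor independent of $t$, the helicity conserving
amplitude is~\cite{gunion,mendez,dum}
\begin{equation}
A=\int d^2l\;D(k_1^2)\,D(k_2^2)\;\Phi_V\,\Phi_p ,\qquad \Phi_p=G_1-G_2 .
\label{amp}
\end{equation}
Here $G_2(k_1,k_2)$ is the overlap of the proton wave functions when two different
quarks absorb $k_1$ and $k_2$, and $G_1=G_2(0,\Delta)$ is the overlap when one
quark absorbs both. The coupling constant, frozen or running, is included in $D$.
I assume that the integral converges absolutely, and make one hypothesis on each
ingredient.

\medskip\noindent{\bf (G)} {\it The propagator is positive and $D(k^2)/|k|$ does
not increase with $|k|$.}

\medskip
This holds for perturbative, massive and Gaussian propagators. It also holds for
the lattice fits~\cite{lein} used in Ref.~\cite{cano}, although they are not
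monotonic near the origin. They are the sum of a positive decreasing term and of
a term proportional to $L/(k^2+M^2)$, where
$L=[\frac12\ln((1+n)^2/n)]^{-13/22}$ and $n=k^2/M^2$, and one has
$d\ln L/d\ln n\le 13/(22\ln4)<1/2$.

\medskip\noindent{\bf (P)} {\it The proton wave function, normalized with the flat
measure in the fractions $x_i$ and the transverse momenta $p_i$, is}
\begin{equation}
\Psi=\varphi(x_1,x_2,x_3)\int d\nu(u)\,e^{-u{\cal M}^2},\qquad
{\cal M}^2=\sum_i\frac{p_i^2+m^2}{x_i},
\label{wf}
\end{equation}
{\it where $\nu$ is a positive measure on $u>0$. The function $\varphi\ge0$ is
bounded and symmetric, and does not decrease when two fractions are brought closer
at fixed sum.}

\medskip
The simplified Bolz--Kroll wave function~\cite{bolz} of Ref.~\cite{cano}
corresponds to $\varphi$ constant, $m=0$ and a single value $u=a^2$. The harmonic
oscillator and power law wave functions~\cite{schl} of Ref.~\cite{dum} are also of
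this form, with $\varphi$ constant.

\medskip\noindent{\bf (V)} {\it The meson vertex is one of the following:}
\begin{itemize}
\item[(i)] {\it the frozen quark vertex}~\cite{ryskin,mendez} {\it used in
Ref.}~\cite{laget},
\begin{equation}
\Phi_V=\frac1{\mu^2+\Delta^2}-\frac1{\mu^2+4l^2},\qquad \mu^2=M_V^2+Q^2;
\label{frozen}
\end{equation}
\item[(ii)] {\it the overlap of a transverse photon with a boosted Gaussian wave
function}~\cite{kmw} {\it whose radius and quark mass satisfy $m_q^2R^2\ge4$;}
\item[(iii)] {\it the overlap of a longitudinal photon with a boosted Gaussian
wave function, without the non-local term ($\delta=0$ in Ref.}~\cite{kmw}{\it ),
for any quark mass.}
\end{itemize}
Case (ii) contains the $J/\psi$, for which $m_q=1.4$~GeV and
$R^2=2.3$~GeV$^{-2}$~\cite{kmw}. In case (iii) the overall factor $Q$ is left out.

\medskip\noindent{\bf Theorem 1.} {\it Under (G), (P) and (V), $A>0$ for all
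$t\le0$ and $Q^2\ge0$. Moreover, $A$ is at least as large as the contribution of
the region $|l|>\Delta/2$, where the integrand is positive.}

\medskip
If the quarks of the proton are frozen at $x_i=1/3$, one has
$G_2=G_1(\Delta^2/4+3l^2)$~\cite{cudell}, with $G_1$ a decreasing function of
$\Delta^2$. Then $\Phi_p$ and the vertex (\ref{frozen}) change sign on the same
circle $|l|=\Delta/2$, and the result is immediate. Longitudinal motion destroys
this coincidence. The integrand becomes negative in part of the disc
$|l|<\Delta/2$, and one has to show that the rest of the disc always wins.

\section{Quark correlations}

Apart from Eq.~(\ref{frozen}), all the vertices are made of one building block.
It describes two constituents which share their longitudinal momentum in the
proportions $w$ and $1-w$:
\begin{align}
\Phi&=\int_0^1dw\,p(w)\left[e^{-\beta E(0,w)}-e^{-\beta E(k_1,w)}\right],
\qquad\beta>0,
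\label{block}\\
E(k_1,w)&=\frac{(k_1-w\Delta)^2}{w(1-w)}
=\frac{k_1^2}{w}+\frac{k_2^2}{1-w}-\Delta^2 .
\label{E}
\end{align}
I call the weight {\em balanced} if $p(w)=w(1-w)\,\omega(w)$, where $\omega\ge0$ is
bounded, symmetric under $w\to1-w$ and non-decreasing on $(0,1/2]$. Let me check
that, at fixed $\Delta$, the vertices are positive superpositions of blocks with
balanced weights.

In the proton, the Gaussian overlap of the components $u$ and $u'$ of
Eq.~(\ref{wf}) gives to $G_2$, up to a positive constant, the contribution
\begin{equation}
\int[dx]\,x_1x_2x_3\,\varphi^2\,e^{-(u+u')m^2\sum_i1/x_i}\,
\exp\left[-\frac{uu'}{u+u'}
\left(\frac{k_1^2}{x_1}+\frac{k_2^2}{x_2}-\Delta^2\right)\right],
\label{G2}
\end{equation}
where $[dx]=dx_1dx_2dx_3\,\delta(1-\sum_ix_i)$. Fix the fraction $x_3$ of the
spectator and set $x_1=(1-x_3)w$. The last parenthesis becomes
$(E+x_3\Delta^2)/(1-x_3)$. The factor $x_1x_2$ provides $w(1-w)$. Both $\varphi^2$
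and the mass factor are symmetric in $w$ and do not decrease toward $w=1/2$. The
weight is therefore balanced.

In the meson, let $w$ be the fraction carried by the quark, $y=w(1-w)$, and
$\tilde O(p^2,w)$ the Fourier transform of the overlap $O(r,w)$ of the photon and
meson wave functions with respect to the dipole size $r$. The vertex
is~\cite{blfq}
\[
\Phi_V=\int_0^1dw\left[\tilde O(w^2\Delta^2,w)
-\tilde O\big((k_1-w\Delta)^2,w\big)\right].
\]
With $u=R^2/8$ and $\epsilon^2=m_q^2+yQ^2$, the transverse overlap
reads~\cite{kmw}
\[
O\propto e^{-um_q^2/y-yr^2/4u}\left[m_q^2K_0(\epsilon r)
+\frac{y(1-2y)}{2u}\,\epsilon rK_1(\epsilon r)\right].
\]
Now $K_0(\epsilon r)$ and $\epsilon rK_1(\epsilon r)$ are the integrals over $u'>0$
of $\exp(-u'\epsilon^2/y-yr^2/4u')$, with the factors $1/2u'$ and $\epsilon^2/y$
respectively. Each $u'$ thus gives a block with $\beta=uu'/(u+u')$ and
\[
\omega\propto\left[m_q^2\,\frac{1+(1-2y)v}{y^2}+Q^2v\,\frac{1-2y}{y}\right]
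e^{-b(1+v)/y},\qquad v=\frac{u'}{u},\quad b=\frac{m_q^2R^2}{8}.
\]
Since $y\le1/4$, the logarithmic derivatives $d\ln/d\ln y$ of the two terms,
exponential included, are at least $4b(1+v)-2-v/2$ and $4b-2$. Both are
non-negative when $b\ge1/2$, which is case (ii). In case (iii),
$O\propto y^2K_0(\epsilon r)\,e^{-um_q^2/y-yr^2/4u}$ and
$\omega\propto e^{-b(1+v)/y}$, which does not decrease with $y$ for any $b\ge0$.

\section{The gluon loop}

At $\Delta=0$ both vertices are positive for $l\ne0$ and there is nothing to
prove. In the rest of this section, up to the end of the proof of Theorem~1, I
choose units where $\Delta=1$.

The key is to cut the disc $|l|\le1/2$ into arcs along which the ratio
$|k_1|/|k_2|$ is constant, and to show that each arc contributes with the same
sign. Let $S=k_1^2+k_2^2=1/2+2l^2$. An arc is labeled by $\eta$, and a point on it
by $T$:
\begin{equation}
\eta=\frac{2|k_1||k_2|}{S}\in(0,1],\qquad
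S=\frac{1+\eta T^2}{1+\eta},\qquad 0\le T\le1 .
\label{arc}
\end{equation}
The arc starts on the segment where the two gluons are collinear ($T=0$) and ends
on the rim of the disc ($T=1$). Along it $|k_1|$, $|k_2|$ and $|l|$ all increase.

By symmetry it is enough to consider $|k_1|\le|k_2|$. Let $\xi\in[0,1/2]$ and $q$
be the components of $k_1$ parallel and perpendicular to $\Delta$, and put
$\kappa=2k_1\cdot k_2$ and $j=2|k_1||k_2|$. Then
$\kappa=1-S=2\xi(1-\xi)-2q^2$, $j=\eta S$ and $4q^2=j^2-\kappa^2$, so that
\begin{equation}
\kappa=\frac{\eta(1-T^2)}{1+\eta},\qquad j-\kappa=\eta T^2,\qquad
j+\kappa=\eta\,\frac{2-(1-\eta)T^2}{1+\eta}\ge\eta .
\label{kin}
\end{equation}

\medskip\noindent{\bf Lemma.} {\it The vertex (\ref{frozen}) and every block with a
non-zero balanced weight have the following properties:}
\begin{itemize}
\item[(a)] {\it $\Phi\ge0$ for $S\ge1$, strictly for $S>1$;}
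\item[(b)] {\it along each arc, $\Phi$ is a non-decreasing concave function of
$T^2$;}
\item[(c)] {\it on each arc, $\int_0^1\Phi\,dT\le0$.}
\end{itemize}

These properties are preserved by positive superposition, so they hold for
$\Phi_p$ and $\Phi_V$. For the proton, (c) says that on average along every arc
the graphs with two struck quarks outweigh those with one.

I will use several times the elementary {\em one crossing rule}. Suppose that $f$
is $\le0$ below some point $w_0$ and $\ge0$ above it, and that $g\ge0$ does not
decrease. Then $\int gf\ge g(w_0)\int f$, so that $\int f\ge0$ implies
$\int gf\ge0$. The same holds if the signs of $f$ come in the opposite order and
$g$ does not increase.

\medskip\noindent{\it Proof of (a) and (b).} For the vertex (\ref{frozen}) all three
properties are evident, since $4l^2=2S-1$. For a block, $E+1$ is equal to $S$ times
a positive factor which is constant along the arc, and this gives (b). When
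$S\ge1$, the convexity of the exponential gives
\[
e^{-\beta E(k_1,w)}\le\frac{k_1^2}{S}\,e^{-\beta(1/w-1)}
+\frac{k_2^2}{S}\,e^{-\beta(1/(1-w)-1)},
\]
strictly if $S>1$. Since $p$ is symmetric, each of the two exponentials on the
right has the same integral as $e^{-\beta E(0,w)}$. This gives (a).

\medskip\noindent{\it Proof of (c).} Because
$e^{-\beta E}=\beta\int_E^\infty ds\,e^{-\beta s}$, it is enough to show that, for
every $s>0$,
\begin{equation}
\int_0^1dT\int_Ip(w)\,dw\;\ge\;\int_Jp(w)\,dw ,
\label{level}
\end{equation}
where $I=\{w:E(k_1,w)\le s\}$ and $J=\{w:E(0,w)\le s\}=[0,d]$, with $d=s/(1+s)$.
The set $I\subset[0,1]$ is defined by $(1+s)w^2-(2\xi+s)w+\xi^2+q^2\le0$. When it is
not empty, it is an interval of center $\bar w$ and length $\rho d$, with
\begin{equation}
\bar w=\frac{2\xi+s}{2(1+s)}\le\frac12,\qquad
s^2\rho^2=s^2+2s\kappa-4q^2=(s+\kappa)^2-j^2 .
\label{interval}
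\end{equation}
Put $\lambda=\eta/s$. Equations~(\ref{kin}) and (\ref{interval}) give
\begin{equation}
\rho\ge\sqrt{(1+\lambda)(1-\lambda T^2)}\qquad\mbox{when}\quad\lambda T^2\le1 .
\label{rho}
\end{equation}

Consider first $s\ge1$, so that $\lambda\le1$ and $d\ge1/2$. For $0<w<1/2$ define
\[
f(w)=\int_0^1dT\,[{\bf 1}_I(w)+{\bf 1}_I(1-w)]-{\bf 1}_J(w)-{\bf 1}_J(1-w).
\]
Equation~(\ref{level}) states that $\int_0^{1/2}pf\ge0$. Since
$E\le S/\min(w,1-w)-1$ and $S\le1$, every $I$ contains $[1-d,d]$, and in particular
the point $1/2$. Hence $f$ vanishes on $[1-d,1/2)$ and does not decrease on
$(0,1-d)$. As $p$ does not decrease, the one crossing rule leaves us with
$\int_0^{1/2}f\ge0$, that is $\int_0^1\rho\,dT\ge1$. The right hand side of
Eq.~(\ref{rho}) is a concave function of $\lambda\in[0,1]$. Its integral over $T$ is
$1$ at $\lambda=0$ and $\pi\sqrt2/4>1$ at $\lambda=1$, hence at least $1$ in between.

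Consider next $s<1$, so that $d<1/2$. Put $\gamma=\sqrt{1+\lambda}$ and keep only
$T\le1/\gamma$ in Eq.~(\ref{level}), which can only lower its left hand side. There
$\rho\ge1$, so the upper end of $I$ is at least $d$, while its lower end is at most
$1/2$. The function
\[
f(w)=\int_0^{1/\gamma}dT\,[{\bf 1}_I(w)+{\bf 1}_I(1-w)]-{\bf 1}_J(w)
\]
therefore does not decrease on $(0,d)$ and is non-negative on $(d,1/2)$. The one
crossing rule, applied to $w(1-w)f$ with $g=\omega$, reduces the problem to the
single weight $p=w(1-w)$. For it,
\begin{align*}
\int_Ip\,dw&=\rho d\left[\bar w(1-\bar w)-\frac{\rho^2d^2}{12}\right]
=\rho d\;\frac{s(3+s)+(3-s)\kappa+8q^2}{6(1+s)^2},\\
\int_Jp\,dw&=d\;\frac{s(3+s)}{6(1+s)^2}.
\end{align*}
Since $(3-s)/(3+s)\ge1/2$ and $\kappa\ge\eta(1-T^2)/2$, the ratio of these two
integrals is at least $\rho\,[1+\lambda(1-T^2)/4]$. Set $T=x/\gamma$ with
$0\le x\le1$. By Eq.~(\ref{rho}) and the concavity of the square root,
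\[
\rho\ge\sqrt{\gamma^2(1-x^2)+x^2}\ge1+(\gamma-1)(1-x^2).
\]
The ratio of the two sides of Eq.~(\ref{level}) is thus at least
\begin{align*}
\frac1\gamma\int_0^1dx\,&\big[1+(\gamma-1)(1-x^2)\big]
\Big[1+\frac\lambda4(1-x^2)\Big]\\
&\ge\frac1\gamma\cdot\frac{2\gamma+1}{3}\cdot\frac{\gamma^2+5}{6}
=1+\frac{(\gamma-1)^2(2\gamma+5)}{18\gamma}\ge1 .
\end{align*}
I have used Chebyshev's inequality: the mean of the product of two decreasing
functions is at least the product of their means. This proves the Lemma.

\medskip\noindent{\it Proof of Theorem 1.} By (a), the region outside the disc gives
a strictly positive contribution. Inside, $d^2l=dk_1^2\,dk_2^2/4|q|$ on each side of
the axis $q=0$, and $dk_1^2\,dk_2^2$ is $S\,dS\,d\eta$ times a function of $\eta$.
Using Eq.~(\ref{kin}) and $|k_1||k_2|=\eta S/2$, the contribution of one arc is a
positive multiple of
\[
\int_0^1dT\,H\,(1+T^2)^2\,\Phi_V\Phi_p,\qquad
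H=\frac{D(k_1^2)D(k_2^2)}{|k_1||k_2|}\cdot
\frac{(1+\eta T^2)^2}{(1+T^2)^2\sqrt{2-(1-\eta)T^2}} .
\]
The first factor of $H$ does not increase with $T$, by (G). Neither does the second,
whose logarithmic derivative with respect to $T^2$ is
\[
-\frac{2(1-\eta)}{(1+\eta T^2)(1+T^2)}+\frac{1-\eta}{2[2-(1-\eta)T^2]}
\le-\frac{1-\eta}{1+\eta}+\frac{1-\eta}{2(1+\eta)}\le0 .
\]

By (b), each of the functions $-\Phi_V$ and $-\Phi_p$ is positive on an initial part
of the arc only. Call $U$ the one for which this part is the shorter, and $W$ the
other. With $W_+=\max(W,0)$ one has $UW\ge UW_+$, because $U\le0$ wherever $W\le0$.
By (a) and (b), $W_+$ is a convex function of $T^2$ which vanishes at $T=1$. Hence
$W_+/(1-T^2)$ does not increase. The one crossing rule, with $g=HW_+/(1-T^2)$, shows
that it is enough to prove
\[
\int_0^1dT\,h\,U\ge0,\qquad h=(1-T^2)(1+T^2)^2 .
\]
The function $h$ starts from $1$, rises to a single maximum and falls to $0$. Its
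mean is $104/105<1$, so $h-104/105$ changes sign once, at some $T_0$, from positive
to negative. As $U$ does not increase, $\int(h-104/105)\,(U-U(T_0))\,dT\ge0$.
Therefore $\int hU\,dT\ge(104/105)\int U\,dT$, which is non-negative by (c). Every
arc gives a non-negative contribution, and the theorem is proven.

\medskip
Some condition on the sharing of longitudinal momentum is indispensable. Take a
massless Gaussian wave function, and let its symmetric distribution of fractions
concentrate near the three corners where one $x_i$ tends to $1$. For $\Delta\ne0$,
Eq.~(\ref{G2}) gives $G_1\to1/3$, and $G_2\to0$ whenever $k_1,k_2\ne0$. With
$D=e^{-k^2/\Lambda^2}$ and the vertex (\ref{frozen}), dominated convergence gives
\[
A\to\frac13\,e^{-\Delta^2/2\Lambda^2}\int d^2l\;e^{-2l^2/\Lambda^2}
\left[\frac1{\mu^2+\Delta^2}-\frac1{\mu^2+4l^2}\right].
\]
This is positive at small $\Delta$ and negative at large $\Delta$. Close enough to
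the limit the full amplitude has a node, although the proton is a color singlet and
all four graphs are present.

\section{Virtual photons}

With the frozen quark vertex, the transverse cross section is
$d\sigma_T/dt={\cal N}A^2$, where ${\cal N}$ does not depend on $Q^2$ at high energy.
The proof above then constrains electroproduction without any knowledge of the
propagator or of the size of the proton.

\medskip\noindent{\bf Theorem 2.} {\it Under (G), (P) and Eq.~(\ref{frozen}), at fixed
$t$,}
\begin{equation}
\left(\frac{M_V^2}{M_V^2+Q^2}\right)^4\le
\left(\frac{M_V^2+Q^2-t}{M_V^2-t}\right)^2
\frac{d\sigma_T/dt\,(Q^2)}{d\sigma_T/dt\,(0)}\le1 .
\label{bounds}
\end{equation}
{\it Moreover, $[(M_V^2+Q^2-t)^2\,d\sigma_T/dt]^{-1/4}$ is an increasing and concave
function of $Q^2$.}

\medskip\noindent{\it Proof.} Writing
$(\mu^2+4l^2)^{-1}=\int_{4l^2}^\infty ds\,(\mu^2+s)^{-2}$, one gets
\begin{align}
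B(\mu^2)&\equiv(\mu^2+\Delta^2)A=\int_0^\infty\frac{ds\,\varrho(s)}{(\mu^2+s)^2},
\label{spectral}\\
\varrho(s)&=\int_{4l^2<s}d^2l\;D(k_1^2)D(k_2^2)\,(4l^2-\Delta^2)\,\Phi_p .\nonumber
\end{align}
The function $4l^2-\Delta^2$ has the properties (a), (b) and (c). The cut $4l^2<s$
multiplies $H$ by a factor which does not increase along the arcs. The proof of
Theorem~1 therefore gives $\varrho\ge0$, and $\varrho$ does not depend on $Q^2$. It
follows that $B$ decreases and that $\mu^4B$ increases with $\mu^2$, which is
Eq.~(\ref{bounds}). The Cauchy--Schwarz inequality applied to Eq.~(\ref{spectral})
gives $BB''\ge\frac32B'^2$, which is the concavity of $B^{-1/2}$.

\medskip
For instance, in the $\phi$ channel at $-t=2$~GeV$^2$, the transverse cross section
at $Q^2=2$~GeV$^2$ cannot exceed $0.37$ times the real photon one. No choice of
inputs within (G) and (P) can repair a violation of this bound.

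\section{High momentum transfer}

Reference~\cite{laget} estimates that each gluon has a mean virtuality $-t/4$.
Dumitru and Stebel~\cite{dum} noticed that $G_2$ is much larger than $G_1$ when the
gluons share a large transfer equally between two quarks with $x_1\simeq x_2\simeq1/2$.
This configuration combines the independent scatterings of Landshoff~\cite{land} with
the slow spectator of the Drell--Yan--West mechanism~\cite{dyw}. It can be shown to
control the whole amplitude, and its contribution can be computed in closed form.

I use the inputs of Ref.~\cite{cano}: the vertex (\ref{frozen}) and
$\Psi\propto\exp(-a^2\sum_ip_i^2/x_i)$, with $G_1(0)=1$. I assume that
$Z(k^2)=k^2D(k^2)$ is positive, bounded on bounded intervals, and slowly varying:
$Z(ck^2)/Z(k^2)\to1$ as $k^2\to\infty$, for every $c>0$. This is the case for the
perturbative, massive and lattice propagators. The limit is then uniform for $c$ in
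compact subsets of $(0,\infty)$, and $Z$ and $1/Z$ grow more slowly than any
power~\cite{bgt}.

\medskip\noindent{\bf Theorem 3.} {\it Let $\tau=-a^2t/2$ and $\zeta=a^2(M_V^2+Q^2)/4$.
When $-t\to\infty$ at fixed $Q^2$,}
\begin{equation}
A=\frac{15\pi^{3/2}}{4}\;\frac{[D(-t/4)]^2}{\tau^{5/2}}\;
e^{\zeta}K_0(\zeta)\;[1+o(1)] .
\label{asym}
\end{equation}
{\it The relative contribution of the graphs with one struck quark is
$O(|t|^{-3/2+\varepsilon})$ for every $\varepsilon>0$.}

\medskip\noindent{\it Proof.} Equation~(\ref{G2}) becomes
\[
G_2=120\int_0^1\!dx_3\,x_3(1-x_3)^3e^{-\tau x_3/(1-x_3)}
\int_0^1\!dw\,w(1-w)\,e^{-a^2E/2(1-x_3)} .
\]
Let $l_\perp$ be the component of $l$ perpendicular to $\Delta$. Using $w(1-w)\le1/4$
and $1-x_3\le1$, and extending the ranges of integration, one finds for all $l$
\begin{equation}
G_2\le15\sqrt\pi\;\tau^{-5/2}\,e^{-2a^2l_\perp^2}.
\label{G2bound}
\end{equation}
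At fixed $l$ the ratio of the two sides tends to $1$, as one sees by rescaling $x_3$ by
$1/\tau$ and $w-1/2$ by $1/\Delta$. Similarly,
$G_1=20\int_0^1dx\,x(1-x)^3e^{-\tau(1-x)/x}\le120\,\tau^{-4}$.

In the region $|l|\le\Delta/4$, the ratio $D(k_1^2)D(k_2^2)/[D(\Delta^2/4)]^2$ is
bounded for large $\Delta$ and tends to $1$ at fixed $l$. The function $-\Phi_V$ lies
between $0$ and its limit $1/(\mu^2+4l^2)$. By Eq.~(\ref{G2bound}) and dominated
convergence, the contribution of $G_2$ in this region is asymptotic to
$15\sqrt\pi\,\tau^{-5/2}[D(\Delta^2/4)]^2$ times
\[
\int\frac{d^2l\;e^{-2a^2l_\perp^2}}{\mu^2+4l^2}
=\frac\pi2\int_{-\infty}^{\infty}
\frac{dl_\perp\,e^{-2a^2l_\perp^2}}{\sqrt{\mu^2+4l_\perp^2}}
=\frac\pi4\,e^{\zeta}K_0(\zeta).
\]
This is Eq.~(\ref{asym}), which is larger than $\tau^{-5/2}\Delta^{-4-\varepsilon}$ for
large $\Delta$.

To bound the remaining terms, note that $4l^2-\Delta^2=-4k_1\cdot k_2$. For large
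$\Delta$ this gives
\[
D(k_1^2)D(k_2^2)\,|\Phi_V|\le
\frac{C\,(\Delta+|l|)^{\varepsilon}}{\Delta^2\,|k_1||k_2|\,(\mu^2+4l^2)} .
\]
The integral of the right hand side over the plane is
$O(\Delta^{-4+\varepsilon}\ln\Delta)$. Together with the bound on $G_1$, this proves the
last statement of the theorem. For the contribution of $G_2$ at $|l|>\Delta/4$, use
$\mu^2+4l^2\ge\Delta^2/4$ and Eq.~(\ref{G2bound}). The larger of $|k_1|$ and $|k_2|$ is at
least $(\Delta+|l|)/3$. The integral over the smaller one is confined to a strip of fixed
width, and gives only a logarithm. This contribution is therefore
$O(\tau^{-5/2}\Delta^{-5+\varepsilon}\ln\Delta)$, which is negligible.

\medskip
The cross section thus behaves as $|t|^{-5}[D(-t/4)]^4$, that is $|t|^{-9}$ up to
logarithms, and its dependences on $t$ and on $Q^2$ factorize. The loop integral has
disappeared: the fourth root of $|t|^5\,d\sigma_T/dt$ traces the gluon propagator itself.
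This is an asymptotic property of the soft wave function. I do not claim that it is
reached at present momentum transfers, and a perturbative tail of the wave function
would add contributions which are not considered here.

\section{Conclusion}

The removal of the node by quark correlations, so far observed case by case, holds at
all momentum transfers and virtualities. It covers the two-gluon amplitude of
Refs.~\cite{laget,cano} and the $J/\psi$ photoproduction amplitude built from the wave
functions of Ref.~\cite{dum}. It follows from the tendency of the quarks to share the
longitudinal momentum evenly, and is insensitive to the size of the proton and to the
shape of the propagator within (G). The absence of a node in the data is therefore not
by itself a test of the lattice propagator. Such a test lies in the $t$ dependence, as
Eq.~(\ref{asym}) makes explicit. Conversely, a node in the helicity conserving
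amplitude would require physics beyond these hypotheses, such as the saturation effects
which have been proposed as a source of dips at high energy~\cite{armesto}.

The conditions are sufficient, and I have not shown that they are the weakest possible.
They do not cover the numerical wave functions of Ref.~\cite{blfq}, asymmetric
distribution amplitudes, propagators which vanish like $k^2$ at the origin, or the
longitudinal motion of light quarks produced by a transverse photon. For any tabulated
vertex, however, the properties (a), (b) and (c) are all that needs to be checked. On the
experimental side, the bounds (\ref{bounds}) call for measurements of $\phi$ and $J/\psi$
production at fixed $t$ and several virtualities, far enough above threshold for the
eikonal limit to apply.

\end{document}
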